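\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\J}{\mathscr{J}}
\newcommand{\N}{\mathcal{N}}

\title{Inner parts of derivatives \\ via Julia's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
O.~Ivrii proved that an inner function $F$ with derivative in the Nevanlinna class is determined, up to a M\"obius transformation, by the inner part of $F'$, and that $BS_\mu$ occurs as such an inner part exactly when $\mu$ is concentrated on countably many Beurling-Carleson sets. We give a short proof of this theorem from textbook results. The Beurling-Carleson sets are read off from $F$: they consist of the endpoints of the radii on which $|F|$ stays below a given level. Existence follows from a fixed point argument and one explicit barrier. The proof needs no Roberts or corona decomposition, no Perron families and no approximation by finite Blaschke products.
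\end{abstract}

\section{Introduction}

A Blaschke product $F$ of degree $d \ge 1$ has $d-1$ critical points in the unit disk $\D$, and they do not move when $F$ is followed by an automorphism of $\D$. M.~Heins \cite{heins} showed that any $d-1$ points arise in this way, and that they determine $F$ up to such an automorphism. Thus a finite Blaschke product can be recovered from the inner factor of its derivative.

K.~Dyakonov \cite{dyakonov-mobius, dyakonov-inner} asked what becomes of this in infinite degree. A bounded holomorphic function on $\D$ is {\em inner} if its radial limits are unimodular almost everywhere on the circle $\T$. Every inner function has the form $BS_\mu$, where $B$ is a Blaschke product (possibly a unimodular constant) and
$$
S_\mu(z) = \exp \biggl( - \int_{\T} \frac{\xi+z}{\xi-z} \, d\mu(\xi) \biggr)
$$
for a finite singular measure $\mu \ge 0$. Write $\inn$ for the set of inner functions, and $\J$ for the set of non-constant $F \in \inn$ with $F'$ in the Nevanlinna class $\N$. For $F \in \J$, the derivative is the product of an inner function $\inn F'$ and an outer function $\out F'$, see \cite{ahern-clark} or Lemma \ref{defect} below. A {\em Beurling-Carleson set} is a non-empty closed set $E \subset \T$ of length zero whose complementary arcs $A_k$ satisfy $\sum |A_k| \log (1/|A_k|) < \infty$. Dyakonov's question was answered in \cite{ivrii}:

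\begin{theorem}[Ivrii]
\label{main-thm}
The map
$$
F \mapsto \inn F' \quad : \quad \J/\aut(\D) \to \inn/\,\T
$$
is injective. An inner function $BS_\mu$ belongs to its image if and only if $\mu$ is concentrated on a countable union of Beurling-Carleson sets.
\end{theorem}

The last condition means that the complement of the union has $\mu$-measure zero. This is the sense in which the word ``support'' is used in \cite{ivrii}; the closed support of $\mu$ may well be the whole circle.

The case $\mu = 0$ goes back to D.~Kraus \cite{kraus}. The proof in \cite{ivrii} builds on the work of Kraus and O.~Roth on conformal metrics. It obtains existence from product and division rules, which rest on stable approximations by finite Blaschke products and an inequality of Solynin type. For necessity, it iterates Perron hulls along the decomposition of $\mu$ due to J.~Roberts \cite{roberts}. The sequel \cite[Section 2]{stable} streamlines uniqueness and the treatment of $B$, but takes the existence and non-existence statements for singular measures from \cite{ivrii}.

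Later, Ivrii and A.~Nicolau \cite{ivrii-nicolau} proved by a corona decomposition that $S_\mu' \in \N$ forces the above condition on $\mu$; see also \cite{bampouras-nicolau}. That argument concerns the singular factor of the function, whereas Theorem \ref{main-thm} concerns the singular factor of its derivative. In another direction, \cite{critical, critical2} identify $\inn/\aut(\D)$ with the cyclic subspaces of a weighted Bergman space, which ties Theorem \ref{main-thm} to the cyclicity theorem of Korenblum \cite{korenblum} and Roberts \cite{roberts}. The proof below does not use any of these results.

\subsection{Strategy}

The main new point is that necessity can be seen directly on the function $F$. For $0 < \rho < 1$, put
$$
E_\rho(F) = \bigl\{ \zeta \in \T \, : \, |F(r\zeta)| \le \rho \ \text{ for all } 0 \le r < 1 \bigr\}.
$$
In Section \ref{sec:radii}, we prove the following two lemmas, each in a few lines.

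\begin{lemma}
\label{radii-bc}
If $F \in \J$, then $E_\rho(F)$ is either empty or a Beurling-Carleson set.
\end{lemma}

\begin{lemma}
\label{radii-carry}
If $F \in \J$, $F(0) = 0$ and $\inn F' = BS_\mu$, then $\mu$ is concentrated on $\bigcup_{n \ge 2} E_{1-1/n}(F)$.
\end{lemma}

Lemma \ref{radii-bc} is a relative of the area estimate for sublevel sets in \cite[Section 4]{ivrii-nicolau}. Lemma \ref{radii-carry} also follows from a theorem of Ivrii and U.~Kreitner \cite[Theorem 1.1]{ivrii-kreitner}, whose proof starts from Theorem \ref{main-thm}. We prove it first, and so reverse the order of deduction.

The remaining two parts of Theorem \ref{main-thm} come from a comparison principle for the curvature equation. They are proved in Sections \ref{sec:defect} and \ref{sec:existence}.

\begin{theorem}[Injectivity]
\label{injectivity}
If $F, G \in \J$ vanish at the origin and $|\inn F'| = |\inn G'|$, then $F = e^{i\theta} G$ for some real $\theta$.
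\end{theorem}

\begin{theorem}[Existence]
\label{existence}
If $\mu$ is concentrated on a countable union of Beurling-Carleson sets, then for every Blaschke product $B$ there is an $F \in \J$ with $\inn F' = BS_\mu$, up to a unimodular constant.
\end{theorem}

As in \cite{ivrii}, the function $F$ is a limit of solutions of boundary value problems on smaller disks. What is different is the way the limit is identified. A single barrier, made from the function $zS_{\mu|_E}$ for a Beurling-Carleson set $E$, handles the Blaschke factor and the countable union at once.

These four statements give Theorem \ref{main-thm} because we are free to assume that $F(0) = 0$. Indeed, if $T \in \aut(\D)$, then $(T \circ F)' = (T' \circ F) F'$, and $T' \circ F$ is outer since it is bounded and bounded away from zero. So passing from $F$ to $T \circ F$ preserves $\J$ and changes $F'/\out F'$ only by a unimodular constant.

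\subsection{Notation}

We write $\D_r = \{ |z| < r \}$, $m$ for normalized length on $\T$, and $P[\,\cdot\,]$ for the Poisson integral. For a function $u$ on $\D$ and a holomorphic function $f$ with values in $\D$, set
$$
M_r(u) = \int_{\T} u(r\zeta) \, dm(\zeta), \qquad \phi_f(z) = \log \frac{1-|f(z)|^2}{1-|z|^2}.
$$

\section{Background on boundary values and curvature}

\subsection{Classical facts}

\paragraph{Factorization.} The following can be found in \cite[Chapter 2]{duren}. The class $\N$ consists of the holomorphic $f$ for which $M_r(\log^+|f|)$ is bounded, or equivalently, which are quotients of bounded holomorphic functions. If $0 \not\equiv f \in \N$, then $f$ has finite radial limits a.e.~and $\log|f| \in L^1(m)$. Its outer part is given by $\log |\out f| = P[\log|f| \, dm]$. If the functions $\zeta \mapsto \log^+|f(r\zeta)|$, $0<r<1$, have a common integrable majorant, then $\inn f = f/\out f$ is inner. A bounded zero-free holomorphic function $g$ is outer if and only if $\log|g(0)| = \int_{\T} \log|g| \, dm$. Finally,
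\begin{equation}
\label{eq:mass}
\lim_{r \to 1} M_r \biggl( \log \frac{1}{|BS_\mu|} \biggr) = \mu(\T).
\end{equation}

\paragraph{Julia's lemma.} Let $F : \D \to \D$ be holomorphic. Suppose that along the radius to $\zeta \in \T$, $F$ has a unimodular limit $F(\zeta)$ and $F'$ has a finite limit $F'(\zeta)$. If $F \in \J$, this is so for a.e.~$\zeta$. The theorems of Julia and Carath\'eodory \cite[Chapter 4]{shapiro} then give
\begin{equation}
\label{eq:caratheodory}
\lim_{r \to 1} \phi_F(r\zeta) = \log |F'(\zeta)|
\end{equation}
and
$$
\frac{|F(\zeta) - F(z)|^2}{1-|F(z)|^2} \le |F'(\zeta)| \, \frac{|\zeta-z|^2}{1-|z|^2}, \qquad z \in \D.
$$
Since $|F(\zeta) - F(z)| \ge \frac12 (1-|F(z)|^2)$, it follows that
\begin{equation}
\label{eq:julia}
1-|F(z)|^2 \le 4 \, |F'(\zeta)| \, \frac{|\zeta-z|^2}{1-|z|^2}, \qquad z \in \D.
\end{equation}

\paragraph{Fatou's theorem.} If $\mu \ge 0$ is singular and $h \in L^1(m)$ is real, then
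\begin{equation}
\label{eq:fatou}
\lim_{r \to 1} P[\mu - h \, dm](r\zeta) = +\infty \qquad \text{for $\mu$-a.e. } \zeta.
\end{equation}
We recall the reason. By differentiation of measures \cite[Theorem 2.12]{mattila}, for $\mu$-a.e.~$\zeta$ we have $\int_A (1+|h|) \, dm = o(\mu(A))$ as the arc $A$ centred at $\zeta$ shrinks. Hence $(\mu - h\,dm)(A)/m(A) \to +\infty$. The Poisson integral at $r\zeta$ is a weighted average of these ratios, and the arcs longer than any fixed $\delta > 0$ receive total weight $o(1)$ as $r \to 1$.

\paragraph{Beurling-Carleson sets.} Integration over the complementary arcs shows that a non-empty closed set $E \subset \T$ is a Beurling-Carleson set if and only if
\begin{equation}
\label{eq:bc}
\int_{\T} \log \frac{1}{\dist(\zeta, E)} \, dm(\zeta) < \infty.
\end{equation}
In particular, finite unions of Beurling-Carleson sets are Beurling-Carleson sets.

\subsection{A comparison principle}

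Given an inner function $I$, consider the equation
\begin{equation}
\label{eq:curv}
\Delta w = \frac{4}{(1-|z|^2)^2} \bigl( |I|^2 e^{2w} - 1 \bigr).
\end{equation}
It says that the metric $|I| e^{w} |dz|/(1-|z|^2)$ has curvature $-4$. Its solutions come from holomorphic maps. Namely, if $f: \D_r \to \D$ is holomorphic and $f' = IO$ with $O$ holomorphic and zero-free, then
\begin{equation}
\label{eq:w}
w = \log |O| - \phi_f
\end{equation}
solves \eqref{eq:curv} on $\D_r$. This follows from the identities
$$
\Delta \log \frac{1}{1-|f|^2} = \frac{4|f'|^2}{(1-|f|^2)^2}, \qquad \frac{|f'|}{1-|f|^2} = \frac{|I|e^w}{1-|z|^2}.
$$

A {\em subsolution} is a $C^2$ function which satisfies \eqref{eq:curv} with $\ge$ in place of equality. Since $|I| \le 1$, the constant $0$ is a subsolution. A {\em supersolution} is a continuous function with values in $(-\infty, +\infty]$ which, on the set where it is finite, is $C^2$ and satisfies \eqref{eq:curv} with $\le$. The next lemma is the usual argument behind the Ahlfors-Schwarz lemma.

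\begin{lemma}
\label{comparison}
If $u$ is a subsolution and $v$ is a supersolution, then $(u-v)^+$ is subharmonic.
\end{lemma}

\begin{proof}
The function $(u-v)^+$ is continuous and non-negative. On the open set where it is positive, its Laplacian is at least $4|I|^2 (e^{2u} - e^{2v})/(1-|z|^2)^2 \ge 0$.
\end{proof}

\section{Defect of an inner function}
\label{sec:defect}

For $F \in \J$ with $F(0)=0$, we call
$$
w_F = \log |\out F'| - \phi_F
$$
the {\em defect} of $F$. The following lemma collects known facts: the factorization of $F'$ is due to Ahern and Clark \cite{ahern-clark}, the inequality $w_F \ge 0$ is due to Dyakonov \cite{dyakonov-reverse}, and the convergence of the means of $\phi_F$ is in \cite[Section 3]{ivrii}.

\begin{lemma}
\label{defect}
Let $F \in \J$ and $F(0) = 0$. Then $I = F'/\out F'$ is inner, and $w_F$ is a non-negative solution of \eqref{eq:curv}. As $r \to 1$,
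$$
M_r(\phi_F) \to \int_{\T} \log|F'| \, dm, \qquad M_r(w_F) \to 0.
$$
\end{lemma}

\begin{proof}
The Schwarz lemma gives $\phi_F \ge 0$, and the Schwarz-Pick lemma gives $\phi_F \ge \log|F'|$. Combining these with \eqref{eq:julia} at $z = r\zeta$, we get
$$
\log^+ |F'(r\zeta)| \, \le \, \phi_F(r\zeta) \, \le \, \log \bigl( 4 |F'(\zeta)| \bigr)
$$
for a.e.~$\zeta$ and all $r$. The right side is integrable. Therefore $I$ is inner, and $w_F$ solves \eqref{eq:curv} by \eqref{eq:w}.

By \eqref{eq:caratheodory} and dominated convergence, $\phi_F(r\,\cdot) \to \log|F'|$ in $L^1(m)$. The Poisson integral $\log|\out F'|$ has the same limit in $L^1(m)$, so $M_r(|w_F|) \to 0$. By Lemma \ref{comparison}, $(0 - w_F)^+$ is subharmonic. Its means are non-negative, non-decreasing in $r$ and tend to $0$, so it vanishes. Thus $w_F \ge 0$.
\end{proof}

\subsection{Injectivity}

We compare defects by the subharmonicity argument of \cite{ivrii, stable}.

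\begin{proof}[Proof of Theorem \ref{injectivity}]
The defects $w_F$ and $w_G$ solve the same equation, so $(w_F - w_G)^+$ is subharmonic. It lies between $0$ and $w_F$, so its means tend to $0$ and it vanishes. By symmetry, $w_F = w_G$. Consequently,
$$
\log \frac{1-|F|^2}{1-|G|^2} = \log \biggl| \frac{\out F'}{\out G'} \biggr|
$$
is harmonic. Expand the left side at the origin in powers of $z$ and $\bar z$. As $F(0) = G(0) = 0$, every monomial that appears is divisible by $z \bar z$. The expansion of a harmonic function contains no such monomials. Hence $|F| = |G|$ near the origin, and $F = e^{i\theta} G$.
\end{proof}

\section{Approximations on smaller disks}
\label{sec:existence}

Throughout this section, $I = BS_\mu$ is a fixed inner function.

\subsection{A boundary value problem}

We first find a solution of the form \eqref{eq:w} with zero boundary values on $\partial \D_r$. This is a problem of the type studied by Beurling \cite{beurling}, and the fixed point operator below is the one in \cite[Theorem 4.2]{BKRW}. See \cite{kraus-roth} for its history and for another approach, through Liouville's theorem.

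\begin{lemma}
\label{small-disk}
For $0<r<1$, there are holomorphic functions $f$ and $O$ on $\D_r$ with
$$
f' = IO, \qquad |f(z)| \le |z|, \qquad |O| \ge 1,
$$
such that $\log|O| - \phi_f$ tends to $0$ at $\partial \D_r$.
\end{lemma}

\begin{proof}
Let $L = 1/(1-r^2)$, and let $K$ be the set of holomorphic $f$ on $\D_r$ with $f(0) = 0$ and $|f'| \le L$. These functions are $L$-Lipschitz, so $K$ is a compact convex subset of $C(\overline{\D}_r)$. For $f \in K$, define
$$
O_f(z) = \exp \int_{\T} \frac{r\zeta + z}{r\zeta - z} \, \log^+ \frac{\bigl(1-|f(r\zeta)|^2\bigr)^+}{1-r^2} \, dm(\zeta), \qquad
\Gamma f(z) = \int_0^z I O_f .
$$
Then $1 \le |O_f| \le L$, so $\Gamma$ maps $K$ to $K$. If $f_n \to f$ in $K$, then $\Gamma f_n \to \Gamma f$ uniformly on compact subsets of $\D_r$, and hence uniformly by equicontinuity. By Schauder's theorem, a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point. So there is an $f \in K$ with $f' = IO_f$.

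The function $|O_f|$ extends continuously to $\overline{\D}_r$, with
\begin{equation}
\label{eq:boundary}
|O_f| = \max \biggl( 1, \, \frac{1-|f|^2}{1-r^2} \biggr) \qquad \text{on } \partial \D_r.
\end{equation}
Let $R = |f(\xi)|$ be the maximum of $|f|$, where $|\xi| = r$. The Schwarz lemma gives $|f(t\xi)| \le tR$ for $0<t<1$, and so
$$
(1-t) R \, \le \, |f(\xi) - f(t\xi)| \, \le \, r \int_t^1 |O_f(s\xi)| \, ds.
$$
Dividing by $1-t$ and letting $t \to 1$, we get $R \le r|O_f(\xi)|$. If $R > r$, then $|O_f(\xi)| = 1$ by \eqref{eq:boundary}, which is a contradiction. Thus $R \le r$. It follows that $|f(z)| \le |z|$, and \eqref{eq:boundary} now reads $\log|O_f| = \phi_f$ on $\partial \D_r$.
\end{proof}

\subsection{A barrier}

\begin{lemma}
\label{barrier}
For every Beurling-Carleson set $E$, equation \eqref{eq:curv} has a supersolution $v_E \ge 0$ on $\D$ with $M_r(v_E) \to \mu(\T \setminus E)$ as $r \to 1$.
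\end{lemma}

\begin{proof}
Let $S = S_{\mu|_E}$ and $G = zS$. We begin with Cullen's estimate \cite{cullen}. Since $|\xi - r\zeta| \ge \frac12 |\xi - \zeta|$ for $\xi, \zeta \in \T$, at $z = r\zeta$ we have
$$
|G'(z)| \, \le \, \biggl| \frac{G'(z)}{S(z)} \biggr| \, = \, \biggl| 1 - z \int_E \frac{2\xi \, d\mu(\xi)}{(\xi - z)^2} \biggr| \, \le \, 1 + \frac{8 \mu(E)}{\dist(\zeta, E)^2}.
$$
By \eqref{eq:bc}, the logarithm of the right side is integrable. Hence $G \in \J$, and $G'/S$ is the product of an inner function and an outer function. In particular, $|\inn G'| \le |S|$.

Set
$$
v_E = w_G + \log |S/I|.
$$
Since $I/S = BS_{\mu|_{\T \setminus E}}$ is inner, Lemma \ref{defect} and \eqref{eq:mass} show that $v_E \ge 0$ and $M_r(v_E) \to \mu(\T \setminus E)$. The function $v_E$ is finite exactly off the zeros of $I$. There, $\log|S/I|$ is harmonic, so
$$
\frac{(1-|z|^2)^2}{4} \, \Delta v_E \, = \, |\inn G'|^2 e^{2w_G} - 1 \, \le \, |S|^2 e^{2w_G} - 1 \, = \, |I|^2 e^{2v_E} - 1. \qedhere
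$$
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{existence}]
{\em Step 1.} Take radii $r_n \to 1$, and let $f_n$ and $O_n$ be given by Lemma \ref{small-disk}. The function $w_n = \log|O_n| - \phi_{f_n}$ solves \eqref{eq:curv} on $\D_{r_n}$ and vanishes on the boundary. Lemma \ref{comparison} and the maximum principle give
$$
0 \le w_n \le v_E \qquad \text{on } \D_{r_n}
$$
for every Beurling-Carleson set $E$.

By Montel's theorem, we may assume that $f_n \to F$ locally uniformly in $\D$, with $|F(z)| \le |z|$. Then $O_n = f_n'/I$ converges locally uniformly off the zeros of $I$, and hence in all of $\D$ by the maximum principle. The limit $O$ satisfies $F' = IO$ and $|O| \ge 1$, and the function $w = \log|O| - \phi_F$ satisfies $0 \le w \le v_E$ for every $E$. The hypothesis on $\mu$ allows us to choose $E$, as a finite union of Beurling-Carleson sets, so that $\mu(\T \setminus E)$ is as small as we please. Therefore
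$$
\lim_{r \to 1} M_r(w) = 0.
$$

{\em Step 2.} As $1/O$ is bounded, both $O$ and $F' = IO$ belong to $\N$. The inequality $w \ge 0$ says that
$$
1 - |F(z)|^2 \le |O(z)| \, (1-|z|^2).
$$
Since $O$ has finite radial limits a.e., $F$ is inner. Thus $F \in \J$, and Lemma \ref{defect} yields
$$
\log |O(0)| \, = \, M_r(\phi_F) + M_r(w) \ \longrightarrow \ \int_{\T} \log|F'| \, dm \, = \, \int_{\T} \log|O| \, dm.
$$
So the bounded function $1/O$ is outer. Then $O$ is outer too, and $I$ is the inner part of $F'$.
\end{proof}

\section{Radii that stay inside the disk}
\label{sec:radii}

It remains to prove the two lemmas which give the necessity of the condition on $\mu$.

\begin{proof}[Proof of Lemma \ref{radii-bc}]
The set $E = E_\rho(F)$ is an intersection of closed sets, and it has length zero because $F$ is inner. Suppose that it is not empty. Given $\zeta \in \T \setminus E$, let $\xi$ be a nearest point of $E$, and put
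$$
d = |\zeta - \xi| \in (0,2], \qquad z = (1 - d/2) \, \xi.
$$
Then $|F(z)| \le \rho$, $|\zeta - z| \le 3d/2$ and $1-|z|^2 \ge d/2$. For a.e.~$\zeta$, Julia's inequality \eqref{eq:julia} now gives $1 - \rho^2 \le 18 \, d \, |F'(\zeta)|$, that is,
$$
\log \frac{1}{\dist(\zeta, E)} \, \le \, \log |F'(\zeta)| + \log \frac{18}{1-\rho^2}.
$$
The right side is integrable, so \eqref{eq:bc} holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{radii-carry}]
From $F' = BS_\mu \cdot \out F'$ and $|B| \le 1$, we have
$$
\log |F'| \, \le \, - P \bigl[ \mu - \log|F'| \, dm \bigr] \qquad \text{in } \D.
$$
By \eqref{eq:fatou}, $F'(r\zeta) \to 0$ as $r \to 1$ for $\mu$-a.e.~$\zeta$. Fix such a $\zeta$, and choose $r_0 < 1$ so that $|F'(r\zeta)| \le 1/2$ for $r_0 \le r < 1$. For $r \le r_0$, the Schwarz lemma gives $|F(r\zeta)| \le r_0$. Integrating $F'$ along the rest of the radius, we find that
$$
|F(r\zeta)| \, \le \, r_0 + \frac{1-r_0}{2} \, < \, 1, \qquad 0 \le r < 1.
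$$
Hence $\zeta \in E_{1-1/n}(F)$ for all large $n$.
\end{proof}

This completes the proof of Theorem \ref{main-thm}.

\begin{remark}
By \eqref{eq:fatou} with $h = 0$, we have $S_\mu(r\zeta) \to 0$ for $\mu$-a.e.~$\zeta$. So if $S_\mu' \in \N$ and $\mu \neq 0$, Lemma \ref{radii-bc} applied to $S_\mu$ shows that $\mu$ is concentrated on a countable union of Beurling-Carleson sets. This recovers the partial converse to Cullen's theorem from \cite{ivrii, ivrii-nicolau}.
\end{remark}

\end{document}
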